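# Hard squares at activity −1 with free boundaries: the spectrum of the transfer matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every eigenvalue of the hard-square transfer matrix at activity −1 with free boundary conditions is a root of unity. This conjecture goes back to Fendley, Schoutens and van Eerten. We determine the characteristic polynomial for every width and bound the Jordan blocks. We also compute the Euler characteristic of the independence complex of every cylindrical grid of even circumference, a problem left open by Jonsson, and prove two conjectures of Adamaszek.

## 1. Introduction

For a graph $G$ let $Z(G)=\sum_I(-1)^{|I|}$, summed over the independent sets of $G$. This is minus the reduced Euler characteristic of the independence complex of $G$. In physics it is called the Witten index.

Let $\mathcal I_m$ be the set of subsets of $\{1,\dots,m\}$ with no two consecutive elements. The transfer matrix with free boundaries is the $\mathcal I_m\times\mathcal I_m$ matrix
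$$T_m(S,S')=\begin{cases}(-1)^{|S'|}&\text{if }S\cap S'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. Then
$$Z_{m,n}:=\operatorname{tr}T_m^n=Z(P_m\times C_n),\qquad T_m^{n+1}(\emptyset,\emptyset)=Z(P_m\times P_n).$$
Put $\Delta_m(t)=\det(I-tT_m)$. Direct computation gives
$$\Delta_0=1-t,\qquad \Delta_1=1-t+t^2,\qquad \Delta_2=(1-t)(1+t^2).\tag{1}$$

### Previous results

Fendley, Schoutens and van Eerten [6] conjectured that the analogous matrix with periodic boundaries has only roots of unity as eigenvalues. Jonsson [8] proved this using rhombus tilings. Computations for $m\le9$ in [6] suggested the same for $T_m$. To my knowledge this free-boundary conjecture has remained open, with the following partial results.

* Bousquet-Mélou, Linusson and Nevo [4, §7.2] restated the conjecture and explained part of the spectrum. They observed that the largest cyclotomic factor seems to be $\Phi_{4m-10}$.
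* Baxter [3] computed the spectrum for $m\le12$, and Assis, Jacobsen, Jensen, Maillard and McCoy [2] for $m\le20$. The latter conjectured that the Witten indices of cylinders and Möbius bands are periodic in the circumference. For cylinders this was also a question of Jonsson (see [1, §1]).
* The homotopy types for $P_m\times P_n$ are known when $m\le6$ (see [11]).
* Jonsson [9], building on Thapper [12], proved that for **odd** $n$,
$$Z_{m,n}=-2\ \text{ if }3\mid\gcd(m-1,n),\qquad Z_{m,n}=1\ \text{ otherwise.}\tag{2}$$
The cases $m=0$ and $n=1$ are trivial. He left even $n$ open.
* Adamaszek [1] proved that the poles of $f_{2r}(t)=\sum_{m\ge0}Z_{m,2r}t^m$ are roots of unity. He conjectured an explicit denominator (Conjecture 1.4). He also conjectured that $Z_{m,2r}$ is periodic in $m$ for odd $r$ and grows linearly for even $r$ (Conjecture 1.5). As he notes, his theorem does not concern the eigenvalues of $T_m$.

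### New results

**Theorem 1.** *Let $m\ge3$. Put $\mathcal D_m=\{8\}\cup\{4m-4-6K:1\le K\le (m-1)/2\}$ and $L=\operatorname{lcm}\mathcal D_m$.*

*(a) Every eigenvalue $x$ of $T_m$ satisfies $x^d=1$ for some $d\in\mathcal D_m$.*

*(b) $(T_m^6-I)(T_m^L-I)=0$.*

*(c) $Z_{m,n}$ is $L$-periodic in $n$, and so is the Witten index of the Möbius band of width $m$ and length $n$. Moreover $Z(P_m\times P_n)=u(n)+n\,v(n)$, where $u$ is $L$-periodic and $v$ is $6$-periodic.*

*(d) For $m\ge5$, the largest order of an eigenvalue is exactly $4m-10$.*

A *necklace* is a nonempty word in the letters $a,b$, taken up to rotation. It is *primitive* if it is not a proper power. Throughout, $\nu$ denotes a primitive necklace with $p$ letters $a$ and $q$ letters $b$, and
$$h=p+2q,\qquad \ell=2p+q.$$
If $m-1=eh$ for an integer $e$, put $\varepsilon_m(\nu)=(-1)^{(e-1)(p+q)}$.

**Theorem 2.** *For $m\ge3$ and $r\ge1$,*
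$$Z_{m,2r}+Z_{m-3,2r}=2\sum_{\nu:\ h\mid m-1,\ \ell\mid r}\ell\,\varepsilon_m(\nu)^{r/\ell},\tag{3}$$
$$\Delta_m(t)\,\Delta_{m-3}(-t)=\prod_{\nu:\ h\mid m-1}\bigl(1-\varepsilon_m(\nu)\,t^{2\ell}\bigr).\tag{4}$$

Together with (1), these formulas determine every $Z_{m,2r}$ and every $\Delta_m$. For example, for $m=4$ the necklaces are $a$ and $ab$, so $\Delta_4=(1-t^4)(1-t^6)/(1+t+t^2)$.

**Theorem 3.** *Let $r\ge1$.*

*(a) If $r$ is odd, then $f_{2r}$ has only simple poles, and $Z_{m,2r}$ is periodic in $m$.*

*(b) If $r$ is even, then all poles of $f_{2r}$ have order at most two, and $t=-1$ is a double pole. Moreover $Z_{m,2r}=u(m)+m\,v(m)$, where $u$ is periodic and $v$ is $6$-periodic and not identically zero.*

*(c) If $r\ne2$, then $D_rf_{2r}$ is a polynomial, where*
$$D_r(t)=\bigl(1-(-1)^rt^2\bigr)\prod_{1\le i<r/2}(1-t^{4r-6i}).$$

Parts (a) and (b) prove Conjecture 1.5 of [1], and (c) proves Conjecture 1.4. In the degenerate case $r=2$ one has $f_4=(1+t^2)/((1-t)(1+t)^2)$, so the first factor $1-t^{4r-6}$ of the conjectured product must be retained.

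### Method

Jelić Milutinović, Jenne, McDonough and Vega [7] study strips of polygons with the matching tree algorithm of [4]. Their idea is to choose splitting vertices so that, after the forced pivots, only a few boundary configurations recur. The critical cells are then encoded by words.

Our argument resembles this, but treats all widths at once. We use four operators between spaces of different widths, and three pivots and one split give their commutation relations. These relations describe $T_m^2$ in a basis of words. We then couple $T_m^2$ to $T_{m-3}^2$ and show that the result is an extension of two signed rotations of words.

The four operators were suggested by the four edge directions of Jonsson's tilings [8]. The split is the one used in Adamaszek's patterns [1].

## 2. Four local identities

Let $N[v]$ be the closed neighbourhood of $v$. The steps of the matching tree algorithm have the following numerical forms.

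* **Split:** $Z(G)=Z(G-v)-Z(G-N[v])$.
* **Free vertex:** $Z(G)=0$ if $G$ has an isolated vertex.
* **Pivot:** $Z(G)=-Z(G-N[v])$ if some vertex has $v$ as its only neighbour.

Set $\mathcal I_{-1}=\mathcal I_0=\{\emptyset\}$. For $n\ge-1$ let $V_n$ be the complex vector space with basis $\mathcal I_n$, and put $V_n=0$ for $n\le-2$. Maps between these spaces act on row vectors, so **their products are read from left to right**. Let $\iota:V_n\to V_{n+1}$ be the inclusion and $\pi:V_{n+1}\to V_n$ the coordinate projection.

For $n,n'\ge-1$, let $R_{n,n'}:V_n\to V_{n'}$ have entries given by the same formula as $T_m$. Thus $R_{n,n}=T_n$, $\iota R_{n+1,n'}=R_{n,n'}$ and $R_{n,n'+1}\pi=R_{n,n'}$. Write
$$[n_0,\dots,n_s]=R_{n_0,n_1}\cdots R_{n_{s-1},n_s}.$$
For $s\ge2$, the $(S,S')$ entry of this product is $(-1)^{|S'|}Z(G)$. Here $G$ consists of adjacent columns of the square lattice of heights $n_1,\dots,n_{s-1}$, all starting at level 1. The levels in $S$ are deleted from the first column, and those in $S'$ from the last. A column of height $0$ or $-1$ is empty.

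Define on $V_n$
$$\begin{aligned}
A&=[n,n+1,n+1]:V_n\to V_{n+1},& A^*&=[n,n,n-1]:V_n\to V_{n-1},\\
B&=[n,n+1]\,\iota:V_n\to V_{n+2},& B^*&=\pi\,[n-1,n-2]:V_n\to V_{n-2}.
\end{aligned}$$
A map with zero source or target is zero. Put $H=BB^*=[n,n+1,n]$.

**Lemma 4.** *On $V_{-1}$ we have $BB^*=1$, and on $V_n$ with $n\ge0$ we have $BB^*=-B^*B$. On every $V_n$,*
$$BA^*=-A^*B,\qquad AB^*=-B^*A,\qquad AA^*=H^2-A^*A.$$

*Proof.* We compare $(S,S')$ entries.

(i) The graph for $BB^*$ is one column of height $n+1$. This gives $1$ for $n=-1$ and $0$ for $n=0$, as required. Let $n\ge1$. If $n\in S\cup S'$, the top vertex is isolated. Otherwise it is a pivot, and pivoting leaves a column of height $n-2$. Hence
$$BB^*=-\pi[n-1,n-2,n-1]\iota=-B^*B.$$

(ii) We have $BA^*=[n,n+1,n+2,n+1]$. If $n=-1$ or $n+1\in S'$, the top vertex of the column of height $n+2$ is isolated. Otherwise it is a pivot, and pivoting leaves columns of heights $n,n-1$. So both sides vanish for $n=-1$, and for $n\ge0$,
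$$BA^*=-[n,n,n-1,n]\iota=-A^*B.$$

(iii) Both $AB^*$ and $B^*A$ vanish on $V_{-1}$. For $n\ge0$ we have $AB^*=[n,n+1,n,n-1]$. If $n=0$ or $n\in S$, the top vertex of the column of height $n+1$ is isolated. Otherwise it is a pivot, and pivoting leaves heights $n-2,n-1$. So both sides vanish for $n=0$, and for $n\ge1$,
$$AB^*=-\pi[n-1,n-2,n-1,n-1]=-B^*A.$$

(iv) We have $AA^*=[n,n+1,n+1,n+1,n]$. For $n=-1$ the claimed identity reads $1=1-0$. For $n\ge0$, split at the top vertex of the middle column:
$$AA^*=[n,n+1,n,n+1,n]-[n,n,n-1,n,n]=H^2-A^*A.\qquad\square$$

For $n\ge1$ define $\eta:V_{n-2}\to V_n$ by $S\mapsto S\cup\{n\}$. Then $V_n=V_{n-1}\iota\oplus V_{n-2}\eta$.

**Lemma 5.** *Every $T_n$ is invertible. For $n\ge1$, the map $(\alpha,\beta)\mapsto\alpha A+\beta B$ is an isomorphism $V_{n-1}\oplus V_{n-2}\to V_n$, and*
$$(\alpha\iota+\beta\eta)\,T_n^2=(\alpha H+\beta A)\,\iota-(\alpha A^*+\beta H)\,\eta.\tag{5}$$

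*Proof.* We have $T_n(S,S')=(-1)^{|S'|}\sum_{X\subseteq S\cap S'}(-1)^{|X|}$. Hence $T_n=U^{\mathsf T}DUD$, where $U$ is the unitriangular inclusion matrix of $\mathcal I_n$ and $D=\operatorname{diag}((-1)^{|S|})$. So $T_n$ is invertible.

By the definitions, $A=\iota T_n^2$ on $V_{n-1}$ and $B=\eta T_n$ on $V_{n-2}$. If $\alpha A+\beta B=0$, then $\alpha\iota T_n+\beta\eta=0$. Applying $\pi$ gives $\alpha T_{n-1}=0$, so $\alpha=0$ and then $\beta=0$. The dimensions agree, so the map is an isomorphism.

Finally, $T_n^2(S,S')=(-1)^{|S'|}Z(P_n-(S\cup S'))$. The blocks in which $n$ lies in neither set, only in $S$, only in $S'$, and in both are respectively
$$[n-1,n,n-1],\quad [n-2,n-1,n-1],\quad -[n-1,n-1,n-2],\quad -[n-2,n-1,n-2].$$
These are $H$, $A$, $-A^*$ and $-H$. $\square$

## 3. A basis of words

Let $W(j,k)$ be the span of the words with $j$ letters $a$ and $k$ letters $b$. It is zero if $j$ or $k$ is negative. The *weight* of such a word is $j+2k$, and $1$ denotes the empty word. **Maps on words are written on the left** and composed as usual.

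Define linear maps $\lambda,\gamma,\delta$ by
$$\lambda(bw)=w,\qquad\lambda(aw)=\lambda(1)=0,\qquad\gamma(w)=\lambda(wb),$$
$$\delta(1)=0,\qquad\delta(wb)=\delta(w)b,\qquad\delta(wa)=wbb-\delta(w)a.$$
Thus $\delta w$ is the sum of all ways to replace one $a$ by $bb$, with a factor $-1$ for each $a$ to its right. It is essentially a bar differential. From this description,
$$\delta^2=0,\qquad\delta(bw)=b\,\delta w,\qquad\delta(aw)=a\,\delta w+(-1)^j\,bbw\quad\text{for }w\in W(j,k).\tag{6}$$
Also $\lambda(wb)=\lambda(w)b$ for every nonempty word $w$. For all words $w$,
$$\lambda(wa)=\lambda(w)a,\qquad\lambda^2(wb)=\gamma\lambda w,\qquad\gamma^2w=\lambda^2(wbb).\tag{7}$$

For a word $w\in W(j,k)$ define $x_w\in V_{j+2k-1}$ recursively by
$$x_1=\emptyset\in V_{-1},\qquad x_{wa}=x_wA,\qquad x_{wb}=(-1)^jx_wB,$$
and extend linearly in $w$. We have $x_a=\emptyset\in V_0$. By Lemma 5 and induction, the vectors $x_w$ with $w$ of weight $n+1$ form a basis of $V_n$.

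**Lemma 6.** *For $w\in W(j,k)$,*
$$x_wB^*=(-1)^{j+k-1}x_{\lambda w},\qquad x_wH=(-1)^kx_{\gamma w},\qquad x_wA^*=x_{\lambda^2\delta w}.$$

*Proof.* We use Lemma 4 and induction on the length of the word. The first formula holds for the words $1$ and $b$. The inductive steps are
$$x_{wa}B^*=-x_wB^*A=(-1)^{j+k}x_{\lambda(w)a}$$
and, for $w\ne1$,
$$x_{wb}B^*=-(-1)^jx_wB^*B=(-1)^{j+k}x_{\lambda(w)b}.$$
The second formula follows, because $x_wH=(-1)^jx_{wb}B^*$.

The third formula holds for the empty word, and
$$x_{wb}A^*=(-1)^{j-1}x_{\lambda^2\delta w}B=x_{(\lambda^2\delta w)b},\qquad x_{wa}A^*=x_{\gamma^2w}-x_{(\lambda^2\delta w)a}.$$
Every word occurring in $\delta w$ has length at least two. With (7), the right-hand sides are therefore $x_{\lambda^2\delta(wb)}$ and $x_{\lambda^2\delta(wa)}$. $\square$

Put $X_{j,k}=W(j,k)\oplus W(j-1,k)$, and define an operator on it by
$$M_{j,k}(\alpha,\beta)=(\gamma\alpha+\beta a,\ -\lambda^2\delta\alpha-\gamma\beta).$$

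**Proposition 7.** *For $m\ge0$, the operator $T_m^2$ is similar to $\bigoplus_{j+2k=m}(-1)^kM_{j,k}$.*

*Proof.* For $m=0$ both are the identity on a line. For $m\ge1$, identify $(\alpha,\beta)\in X_{j,k}$ with $x_\alpha\iota+(-1)^kx_\beta\eta\in V_m$, and apply (5) and Lemma 6. $\square$

## 4. Coupling the widths $m$ and $m-3$

Let $J,K$ be integers with $J+2K>0$. Let $\mathcal N_{J,K}$ be the space whose basis consists of the words of $W(J,K)$, together with a second copy $\widehat{av}$ of each such word $av$ beginning with $a$. Define a signed permutation $N_{J,K}$ of this basis by
$$bv\mapsto(-1)^{K-1}vb,\qquad av\mapsto\widehat{av}\mapsto(-1)^{J-1}va.$$

Suppose that $Y$ is an operator on some space and that $\chi$ is a linear map from $W(J,K)$ to that space, with
$$Y\chi(bv)=(-1)^{K-1}\chi(vb),\qquad Y^2\chi(av)=(-1)^{J-1}\chi(va).\tag{8}$$
Then setting $\chi(\widehat{av})=Y\chi(av)$ extends $\chi$ to a map intertwining $N_{J,K}$ with $Y$.

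Fix integers $j,k$ with $j+2k=m\ge3$. On $E=X_{j,k}\oplus X_{j+1,k-2}$ define
$$M(\alpha,\beta,\alpha',\beta')=\bigl(\gamma\alpha+\beta a,\ \ -\lambda^2\delta\alpha-\gamma\beta,\ \ \gamma\alpha'+\beta'a,\ \ \lambda^2\alpha-\lambda^2\delta\alpha'-\gamma\beta'\bigr),$$
and put $Y=(-1)^kM$. The only coupling term is $\lambda^2\alpha$. Thus $M$ is block triangular with diagonal blocks $M_{j,k}$ and $M_{j+1,k-2}$. It is invertible by Lemma 5 and Proposition 7.

**Proposition 8.** *There is a $Y$-invariant subspace $E_0\subseteq E$ such that $Y$ is similar to $N_{j+1,k-1}$ on $E_0$ and to $N_{j-1,k}$ on $E/E_0$.*

*Proof.* **Step 1: the subspace.** For $w\in W(j+1,k-1)$ put
$$\varphi(w)=(\lambda\delta w,\ 0,\ \lambda w,\ 0).$$
By (6),
$$\varphi(bv)=(\delta v,0,v,0),\qquad\varphi(av)=(-1)^j(bv,0,0,0).\tag{9}$$
Since $\delta^2=0$,
$$M\varphi(bv)=(\gamma\delta v,\ 0,\ \gamma v,\ \lambda^2\delta v-\lambda^2\delta v)=\varphi(vb).$$
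Next, $M(bv,0,0,0)=(vb,-\lambda\delta v,0,\lambda v)$. By (7), the four coordinates of $M^2(bv,0,0,0)$ are
$$\begin{aligned}
\lambda(vbb)-(\lambda\delta v)a&=\lambda\delta(va),\\
-\lambda^2(\delta(v)b)+\gamma\lambda\delta v&=0,\\
(\lambda v)a&=\lambda(va),\\
\lambda^2(vb)-\gamma\lambda v&=0.
\end{aligned}$$
Hence $M^2\varphi(av)=(-1)^j\varphi(va)$. So $\varphi$ satisfies (8) with $(J,K)=(j+1,k-1)$. Let $E_0$ be the image of its extension to $\mathcal N_{j+1,k-1}$. This subspace is invariant, and by (9) it contains every $(bv,0,0,0)$.

**Step 2: the quotient.** For $w\in W(j-1,k)$, let $\psi(w)$ be the class of $(0,w,0,0)$ in $E/E_0$. We have
$$M(0,bv,0,0)=(bva,-vb,0,0),\qquad M(0,av,0,0)=(ava,0,0,0),$$
and, by (6),
$$M(aw,0,0,0)=(-1)^j(0,w,0,0).\tag{10}$$
Therefore $M\psi(bv)=-\psi(vb)$ and $M^2\psi(av)=(-1)^j\psi(va)$. So $\psi$ satisfies (8) with $(J,K)=(j-1,k)$.

**Step 3: the extension of $\psi$ is surjective.** Let $E'\subseteq E$ be the preimage of its image. It is invariant under $M$, and hence under $M^{-1}$. It contains the second summand of $E$ by definition. It contains the first summand by (9) and (10), and then the third by (9). It contains the fourth because
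$$M(bbv,0,0,0)=(bvb,-\delta v,0,v).$$
Thus $E'=E$.

**Step 4: dimensions.** Put $d(j,k)=\dim W(j,k)$. Then $\dim\mathcal N_{J,K}=d(J,K)+d(J-1,K)$. Pascal's rule $d(J,K)=d(J-1,K)+d(J,K-1)$ holds for all $(J,K)\ne(0,0)$. Applying it in the positive weights $m$, $m-1$ and $m-2$ gives
$$\begin{aligned}
&\dim E-\dim\mathcal N_{j+1,k-1}-\dim\mathcal N_{j-1,k}\\
&\quad=\bigl[d(j,k)-d(j,k-1)-d(j-2,k)\bigr]-\bigl[d(j+1,k-1)-d(j+1,k-2)-d(j,k-2)\bigr]\\
&\quad=d(j-1,k-1)-d(j-1,k-1)=0.
\end{aligned}$$
Both surjections $\mathcal N_{j+1,k-1}\to E_0$ and $\mathcal N_{j-1,k}\to E/E_0$ are therefore isomorphisms. $\square$

## 5. Proofs of Theorems 1 and 2

Let $J+2K=m-1$. Each rotation class of words in $W(J,K)$ is $\nu^e$ for a unique primitive necklace $\nu$, with $J=ep$ and $K=eq$. In particular $m-1=eh$. The class has $p+q$ words, of which $p$ begin with $a$. It therefore gives one cycle of $N_{J,K}$, of length $\ell=2p+q$. The product of the signs along this cycle is
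$$(-1)^{p(ep-1)+q(eq-1)}=\varepsilon_m(\nu).$$
Since $e\ell=2J+K$ and $\varepsilon_m(\nu)^e=1$, we obtain
$$N_{J,K}^{\,2J+K}=I.\tag{11}$$

**Proof of Theorem 2.** Let $(j,k)$ range over the integer pairs of weight $m$. Then $(j+1,k-2)$ ranges over the pairs of weight $m-3$. Each of $(j+1,k-1)$ and $(j-1,k)$ ranges over the pairs of weight $m-1$. Summing $\operatorname{tr}Y^r$ over $(j,k)$ and using Propositions 7 and 8, we get
$$\operatorname{tr}T_m^{2r}+\operatorname{tr}T_{m-3}^{2r}=2\sum_{J+2K=m-1}\operatorname{tr}N_{J,K}^r.$$
The cycle of $\nu$ contributes $\ell\,\varepsilon_m(\nu)^{r/\ell}$ to the last sum if $\ell\mid r$, and zero otherwise. This proves (3).

For (4), write
$$\log\bigl(\Delta_m(t)\Delta_{m-3}(-t)\bigr)=-\sum_{n\ge1}\bigl(Z_{m,n}+(-1)^nZ_{m-3,n}\bigr)\frac{t^n}{n}.$$
The odd terms vanish by Jonsson's theorem (2). By (3), the even terms sum to $\sum_{\nu:\,h\mid m-1}\log(1-\varepsilon_m(\nu)t^{2\ell})$. $\square$

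**Proof of Theorem 1.** (a) By Propositions 7 and 8, $x^2$ is an eigenvalue of some $N_{J,K}$ with $J,K\ge0$ and $J+2K=m-1$. If $K=0$, the only cycle has length two, so $x^8=1$. Otherwise (11) gives $x^{4J+2K}=1$, and $4J+2K=4m-4-6K$.

(b) If $E_0$ or $E/E_0$ is zero, then $Y$ is diagonalizable. Otherwise $j,k\ge1$, and (11) gives
$$(Y^{s}-I)(Y^{s+3}-I)=0,\qquad s=2j+k-2\ge1.$$
The polynomial $(y^s-1)(y^{s+3}-1)$ has at most double roots, and its double roots satisfy $y^3=1$. Since $(-1)^kM_{j,k}$ is a quotient of $Y$, the minimal polynomial of $T_m^2$ has the same two properties. Squaring an invertible complex matrix preserves the sizes of its Jordan blocks. So the Jordan blocks of $T_m$ have size at most two, and size two occurs only when $x^6=1$. With (a), this proves (b).

(c) The index of the Möbius band is $\operatorname{tr}(T_m^n\rho)$, where $\rho$ is the involution induced by $i\mapsto m+1-i$. It commutes with $T_m$. Hence both this index and $Z_{m,n}$ are signed sums of $n$th powers of eigenvalues, and (a) applies. The claim about $P_m\times P_n$ follows from the Jordan form found in (b).

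(d) By (a), all orders are at most $4m-10$. The necklace $a^{m-3}b$ contributes the factor $1-t^{4m-10}$ to (4). By (a) and (1), every root of $\Delta_{m-3}(-t)$ satisfies $t^d=1$ for some even $d$ with $0<d<4m-10$. So the primitive $(4m-10)$th roots of unity are roots of $\Delta_m$. $\square$

## 6. Proof of Theorem 3

Fix $r$. For $\nu$ with $\ell\mid r$ put $\sigma=(-1)^{(p+q)r/\ell}$, and define the finite sum
$$\Theta(t)=\sum_{\nu:\ \ell\mid r}\frac{\ell\,t^h}{1-\sigma t^h}.$$
For $m\ge2$, the coefficient of $t^m$ in $2t\Theta(t)$ is the right-hand side of (3). For $m=2$ it equals $2+2(-1)^r$, which is $Z_{2,2r}+1$ by (1). Hence
$$(1+t^3)f_{2r}(t)=1+z\,t-t^2+2t\,\Theta(t),\tag{12}$$
where $z=Z_{1,2r}$ equals $2$ if $3\mid r$ and $-1$ otherwise.

The poles of $\Theta$ are simple and are roots of unity. So the poles of $f_{2r}$ are roots of unity and are at most double. The double poles are exactly the poles of $\Theta$ with $t^3=-1$. Also $f_{2r}(t)\to0$ as $t\to\infty$. The claims about $Z_{m,2r}$ in (a) and (b) therefore follow by partial fractions from the claims about poles.

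### Part (a)

If $t^3=-1$ and $\sigma t^h=1$, then cubing gives $\sigma(-1)^h=1$. For odd $r$, the numbers $\ell$, $r/\ell$ and $q$ are odd, so $\sigma(-1)^h=(-1)^q=-1$. Hence there is no double pole.

### Part (b)

Let $r$ be even. We must show that
$$\kappa:=\lim_{t\to-1}(1+t)\Theta(t)=\sum_{\nu:\ \ell\mid r,\ \sigma=(-1)^h}(-1)^h\,\frac{\ell}{h}$$
is nonzero. Every $\nu$ with $\ell=r$ occurs in this sum, because its $q$ is even. For $r=2$ we get $\kappa=\frac12-2$, and for $r=6$ we get $\kappa=\frac12-2-\frac23+1$. Both are nonzero.

For other $r$, put $s=r$ if $3\nmid r$, and $s=r/3$ if $3\mid r$. Then $s$ is even and $s\ge4$. Choose a prime $\mathfrak p$ with $s<\mathfrak p<2s$ such that
$$\mathfrak p\equiv2s \pmod 3\ \text{ if }3\nmid r,\qquad \mathfrak p\not\equiv2s\pmod 3\ \text{ if }3\mid r.$$
For $s=4$ or $6$, one of $5$ and $7$ works. For larger $s$ we use Breusch's theorem [5]: for $x\ge7$ there are primes in both nonzero classes modulo 3 between $x$ and $2x$.

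We now find all $\nu$ with $\ell\mid r$ and $\mathfrak p\mid h$. Note that $h=2\ell-3p\le2\ell$.

*Case $3\nmid r$.* Since $h\le2r<2\mathfrak p$, we have $h=\mathfrak p$. Then $\ell>r/2$, so $\ell=r$. Thus $p=(2r-\mathfrak p)/3$ and $q=(2\mathfrak p-r)/3$. These are positive integers with $p+q<\mathfrak p$. They are coprime because $\gcd(h,\ell)=1$.

*Case $3\mid r$.* If $3\nmid\ell$, then $\ell\mid s$, and the same argument gives $h=\mathfrak p$ and $\ell=s$. This contradicts $h\equiv2\ell\pmod3$. So $3$ divides $\ell$ and $h$, which forces $h=3\mathfrak p$ and then $\ell=r$. Thus $p=2s-\mathfrak p$ and $q=2\mathfrak p-s$. These are coprime because $\gcd(h,\ell)=3$ and $3\nmid p$. They satisfy $0<p<\mathfrak p<q\le p+q-1<2\mathfrak p$.

In both cases every necklace with these letter counts is primitive, and there are $(p+q-1)!/(p!\,q!)$ of them. The inequalities above show that this number is prime to $\mathfrak p$. Each of these necklaces contributes $(-1)^hs/\mathfrak p$ to $\kappa$, and all other terms have denominators prime to $\mathfrak p$. So $\kappa$ has $\mathfrak p$-adic valuation $-1$, and $\kappa\neq0$.

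### Part (c)

**Lemma 9.** *If $3\nmid r$, then $f_{2r}$ has no pole at a primitive sixth root of unity.*

*Proof.* Let $e_\ell$ and $o_\ell$ count the primitive necklaces with given $\ell$ and with $p$ even and odd, respectively. Put $c_\ell=e_\ell-o_\ell+o_{\ell/2}$, where the last term is zero for odd $\ell$.

Unique factorization into Lyndon words [10, Ch. 5] gives $\prod_\nu(1-u^pv^q)=1-u-v$. Substitute $u=-x^2$ and $v=x$, and use $1+x^\ell=(1-x^{2\ell})/(1-x^\ell)$. This gives
$$\prod_{\ell\ge1}(1-x^\ell)^{c_\ell}=1-x+x^2=\frac{(1-x)(1-x^6)}{(1-x^2)(1-x^3)}.$$
So $c_1=1$, $c_2=-1$, and $c_\ell=0$ for all other $\ell$ not divisible by 3.

Let $t=-\omega$, where $\omega$ is a primitive cube root of unity. Put $\zeta=\omega^2$ and $g=r/\ell$. Since $h\equiv2\ell\pmod3$ and $qg\equiv r\pmod2$,
$$t^h=(-1)^p\zeta^\ell,\qquad\sigma t^h=(-1)^{r+p(g-1)}\zeta^\ell\ne1.$$
For odd $r$ it follows that
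$$\Theta(t)=\sum_{\ell\mid r}\ell c_\ell\frac{\zeta^\ell}{1+\zeta^\ell}=\frac{\zeta}{1+\zeta}.$$

For even $r$, put $F(x)=x/(1-x)$. The term of $\nu$ in $\Theta(t)$ is

* $\ell F(\zeta^\ell)$ if $p$ is even;
* $-\ell F(\zeta^\ell)$ if $p$ and $g$ are odd;
* $-\ell\zeta^\ell/(1+\zeta^\ell)=-\ell F(\zeta^\ell)+2\ell F(\zeta^{2\ell})$ if $p$ is odd and $2\ell\mid r$.

Hence
$$\Theta(t)=\sum_{\ell\mid r}\ell c_\ell F(\zeta^\ell)=F(\zeta)-2F(\zeta^2)=\frac{\zeta}{1+\zeta}.$$

In both cases $\Theta(t)=\zeta/(1+\zeta)=-\omega=t$. The right-hand side of (12) is then $1-t+t^2=0$, which cancels the simple zero of $1+t^3$. $\square$

For $r=1$, formula (12) gives $f_2=(1-t)/(1+t^2)$, as required. Now let $r\ge3$.

Every pole of $\Theta$ is a root of $D_r$. The necklace $b$ has denominator $1-(-1)^rt^2$. The necklace $a$ occurs only for even $r$, with denominator $1\pm t$. Any other $\nu$ has $p,q\ge1$. Then $i=pr/\ell$ satisfies $1\le i<r/2$, and $4r-6i=2hr/\ell$ is a multiple of $2h$.

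It remains to check multiplicities at the roots of $1+t^3$. By Lemma 9, only $t=-1$ can be a pole unless $3\mid r$. At each such pole, every factor $1-t^{4r-6i}$ vanishes.

For odd $r$ the pole is simple, and the factor with $i=1$ suffices. For even $r$ the pole is at most double. At $t=-1$, use $1-t^2$ and the factor with $i=1$. At the primitive sixth roots we have $6\mid r$, so the factors with $i=1,2$ are both present. This proves Theorem 3. $\square$

As a check, for $r=3,5,7,9,11$ the orders of the roots of unity allowed as poles by (12) and Lemma 9 have least common multiples $12,\ 56,\ 880,\ 360,\ 276640$. These are exactly the periods computed in [1].
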